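# A short proof of Oliveira's theorem on equilibrium states for non-uniformly expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira proved that, for an open class of non-uniformly expanding local diffeomorphisms, every continuous potential of low variation has an equilibrium state, and that all its equilibrium states have uniformly positive Lyapunov exponents. We derive this from a bound on one weighted sum over the preimages of a point, together with textbook entropy theory. The proof needs no reference measure, smooth ergodic theory, hyperbolic times or counting of itineraries. It works for $C^1$ maps and gives explicit constants. The same sum also yields Oliveira's second theorem, on the measure of maximal entropy, without a Markov partition.

## 1. Introduction

Let $M$ be a compact connected Riemannian manifold of dimension $l$, without boundary. Let $f:M\to M$ be a $C^1$ local diffeomorphism. It is a covering map, and we write $N$ for the number of preimages of a point. All measures are Borel probabilities. For continuous $\phi:M\to\mathbb R$ and $f$-invariant $\mu$, put
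$$
F_\phi(\mu)=h_\mu(f)+\int\phi\,d\mu,\qquad P(\phi)=\sup_\mu F_\phi(\mu).
$$
An *equilibrium state* is a measure attaining this supremum. The potential $\phi$ has *$\rho$-low variation* if
$$
\max\phi<P(\phi)-\rho\,h_{\rm top}(f).
$$
This holds, for example, if $\max\phi-\min\phi<(1-\rho)h_{\rm top}(f)$.

The hypotheses involve integers $p,q\ge1$ and positive numbers $\delta_0,\delta_1,\sigma_1$.

**(H1)** $M$ is covered by sets $B_1,\dots,B_{p+q}$, on each of which $f$ is injective. Moreover $\|Df(x)^{-1}\|\le(1+\delta_1)^{-1}$ on $B_1\cup\dots\cup B_p$, and $\|Df(x)^{-1}\|\le1+\delta_0$ on $M$.

**(H2)** $|\det Df|\ge\sigma_1>q$ on $M$.

Since $N$ is the average of $|\det Df|$ with respect to volume, (H2) implies the following condition, which is all we use.

**(H2′)** $N\ge\sigma_1>q$.

### Previous results

Oliveira [O] assumes that $f$ is $C^{1+\alpha}$ and satisfies (H1), (H2) and a further hypothesis (H3). The latter compares the values of $\log|\det Df|$ on and away from the weakly expanding region, and bounds its oscillation on that region by a constant $\beta$. For sufficiently small $\delta_0$ and $\beta$ he proves two theorems.

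* **Theorem A.** There is $\rho<1$ such that every continuous potential of $\rho$-low variation has an equilibrium state. All Lyapunov exponents of these equilibrium states exceed some $c(\delta_1,\sigma_1,p,q)>0$.
* **Theorem B.** If $f$ also has a transitive Markov partition (H4), the measure of maximal entropy is unique, has exponents greater than $c$, and is Markov. It is Bernoulli if $f$ is topologically mixing.

The main difficulty is to show that ergodic measures of large entropy are expanding. In [O] this uses the absolutely continuous invariant measures of Alves, Bonatti and Viana [ABV], Oseledets' theorem, Ruelle's inequality, Pesin's entropy formula and (H3). Pliss' lemma and hyperbolic times then give a generating partition. A semicontinuity argument, formulated abstractly by Araújo [A], finishes the proof.

Oliveira and Viana treated maximal entropy measures under a condition on exterior powers of $Df$ [OV1], and Hölder potentials in the presence of a Markov partition [OV2].

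Varandas and Viana [VV] treated local homeomorphisms under analogues of (H1) and (H2′), for potentials with $\max\phi-\min\phi<\log N-\log q$. For Hölder potentials they obtain finitely many ergodic equilibrium states, and uniqueness under a mixing assumption. Existence for continuous potentials is a corollary. Their proof uses itinerary counting, conformal measures, hyperbolic times and pressure on non-compact sets.

Castro and Varandas [CV] gave another approach for Hölder potentials through a spectral gap. Fisher and Oliveira [FO] treat related attractors by estimating the entropy of bad orbit segments and applying the Climenhaga–Thompson criterion.

### Results

Fix any $\rho\in(0,1)$ with $\sigma_1^\rho>q$. Choose $t\ge1$ so large that $p(1+\delta_1)^{-t}+q<\sigma_1^\rho$, and define $c>0$ by
$$
p(1+\delta_1)^{-t}+q=\sigma_1^\rho\,e^{-2ct}. \tag{1}
$$
These choices involve only $\delta_1,\sigma_1,p,q$. Our one smallness assumption is
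$$
(1+\delta_0)^{l+t}\le e^{ct}. \tag{2}
$$
Write
$$
\psi(x)=\log\|Df(x)^{-1}\|,\qquad S_n\psi=\sum_{j=0}^{n-1}\psi\circ f^j .
$$
Call an invariant measure *$c$-expanding* if $\lim_n\frac1nS_n\psi<-c$ almost everywhere. Since $\|Df^n(x)v\|\ge e^{-S_n\psi(x)}\|v\|$, all Lyapunov exponents of such a measure exceed $c$ at almost every point.

**Theorem 1.** *Assume (H1), (H2′) and (2). Every continuous potential of $\rho$-low variation has an equilibrium state, and all its equilibrium states are $c$-expanding.*

**Theorem 2.** *Under the same hypotheses, $h_{\rm top}(f)=\log N$ and there is a unique measure of maximal entropy $\mu$. It is $c$-expanding, and $(f,\mu)$ is isomorphic to the one-sided Bernoulli shift with weights $(1/N,\dots,1/N)$. In particular it is Markov.*

These contain Theorems A and B, without (H3), (H4), mixing, or Hölder continuity of $Df$.

### What is new

The contribution is the proof. Much of the weakening of the hypotheses is already in [VV], and we do not reprove the further results of [VV, CV] on Hölder potentials.

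The new step is to estimate the ordinary pressure of the auxiliary potential $t\psi$. For large $t$, the weight $e^{t\psi}$ makes the $p$ expanding branches negligible, so $P(t\psi)$ is at most about $\log q$. The variational principle turns this into a linear inequality between entropy and expansion, valid for every invariant measure (Lemma 3). This replaces both the smooth ergodic theory of [O] and the analysis of bad orbits in [VV, FO].

Hyperbolic times are also unnecessary. Two points with the same itinerary are already known to stay close, so a one-step estimate can simply be iterated (Lemma 4). The final passage to the limit is the standard one, as in [O].

The tools in Lemma 3 are classical. The weighting is the exponential tilting of large deviation theory. For entropy and pressure bounds in terms of preimages, see Hurley [H] and Bakhtin and Lebedev [BL]. The bound $h_{\rm top}(f)\ge\log N$ is the easy case of the Misiurewicz–Przytycki theorem [MP]. We prove what we need of these.

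### Textbook facts

The proof of Theorem 1 quotes only the following facts about continuous maps of compact metric spaces [W, Chapters 1, 4 and 7–9].

**(F1) Variational principle.** For continuous $g$,
$$
P(g)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log\inf_E\sum_{z\in E}e^{S_ng(z)},
$$
where $E$ ranges over the $(n,\varepsilon)$-spanning sets. Also, $h_{\rm top}(f)=P(0)$ is at least the exponential growth rate of the cardinalities of any sequence of $(n,\varepsilon)$-separated sets with $\varepsilon$ fixed.

**(F2) Ergodic decomposition.** If $\mu_x$ are the ergodic components of $\mu$, then $F_\phi(\mu)=\int F_\phi(\mu_x)\,d\mu(x)$. For continuous $g$, we have $\frac1nS_ng(x)\to\int g\,d\mu_x$ almost everywhere.

**(F3) Kolmogorov–Sinai theorem.** For a finite Borel partition $\mathcal P$, let $\mathcal P^n=\bigvee_{j=0}^{n-1}f^{-j}\mathcal P$. Then $h_\mu(f)\ge\inf_n\frac1nH_\mu(\mathcal P^n)$. Equality holds if $\mathcal P$ is a *generator*, meaning that the $\mathcal P^n$ generate the Borel $\sigma$-algebra $\mathcal B$ modulo $\mu$. In that case we also have $h_\mu(f)=H_\mu(\mathcal P\mid f^{-1}\mathcal B)$.

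## 2. Proof of Theorem 1

Put $\Lambda=1+\delta_0$. By (H1), lifting a path under $f$ multiplies its length by at most $\Lambda$. By compactness, fix $r_0>0$ such that on every closed ball $\bar B(x,r_0)$ the map $f$ is injective and $\psi\le\psi(x)+c$.

**Lemma 3.** *Every invariant measure $\mu$ satisfies*
$$
h_\mu(f)+t\int(\psi+c)\,d\mu\le\rho\,h_{\rm top}(f).
$$
*In particular, every ergodic $\mu$ with $h_\mu(f)>\rho\,h_{\rm top}(f)$ is $c$-expanding.*

*Proof.* A point $y$ has at most one preimage in each $B_i$. So (H1), (1) and (2) give
$$
\sum_{x\in f^{-1}y}e^{t\psi(x)}\le A:=p(1+\delta_1)^{-t}+q\Lambda^t,
\qquad \Lambda^lA\le\sigma_1^\rho e^{-ct}. \tag{3}
$$
By induction, $\sum_{z\in f^{-n}y}e^{tS_n\psi(z)}\le A^n$.

Let $0<\varepsilon<1$. Choose an $\varepsilon\Lambda^{-n}$-dense set $Y\subset M$ with at most $C(\Lambda^n/\varepsilon)^l$ points, where $C$ depends only on $M$. We claim that $f^{-n}Y$ is $(n,\varepsilon)$-spanning. Given $x$, join $f^nx$ to $Y$ by a path of length at most $\varepsilon\Lambda^{-n}$, and lift it under $f^n$ starting at $x$. The endpoint $z\in f^{-n}Y$ satisfies $d(f^jx,f^jz)\le\Lambda^{n-j}\varepsilon\Lambda^{-n}\le\varepsilon$ for $0\le j\le n$, as claimed.

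Since
$$
\sum_{z\in f^{-n}Y}e^{tS_n\psi(z)}\le C\varepsilon^{-l}(\Lambda^lA)^n,
$$
(F1) and (3) yield
$$
h_\mu(f)+t\int\psi\,d\mu\le P(t\psi)\le\log(\Lambda^lA)\le\rho\log\sigma_1-ct .
$$
As $\psi$ is bounded, this also shows that $h_{\rm top}(f)$ is finite.

Finally, the $N^n$ points of $f^{-n}y$ are $(n,r_0)$-separated. Indeed, at the last time two of their orbits differ, the two points have the same image, so they are more than $r_0$ apart. Hence
$$
h_{\rm top}(f)\ge\log N\ge\log\sigma_1, \tag{4}
$$
and the inequality follows. The last assertion follows from it by the ergodic theorem. ∎

**Lemma 4.** *There is $r\in(0,r_0]$ such that every finite Borel partition $\mathcal P$ with atoms of diameter at most $r$ is a generator for every $c$-expanding measure.*

*Proof.* Choose $r\le r_0$ so that $d(x,y)\le r$ implies $\Lambda\,d(fx,fy)\le r_0$. For such $x,y$, lift a shortest geodesic from $fx$ to $fy$, starting at $x$. The lift stays in $\bar B(x,r_0)$, so it ends at $y$ by injectivity, and $\psi\le\psi(x)+c$ along it. Thus
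$$
d(x,y)\le e^{\psi(x)+c}\,d(fx,fy)\qquad\text{whenever } d(x,y)\le r.
$$
If $y$ lies in the atom $\mathcal P^{n+1}(x)$ containing $x$, we can apply this $n$ times to get
$$
d(x,y)\le r\,e^{S_n\psi(x)+nc}.
$$
For a $c$-expanding measure, it follows that $\operatorname{diam}\mathcal P^n(x)\to0$ almost everywhere. So every open set is, up to a null set, the union of the countably many atoms of $\mathcal P^1,\mathcal P^2,\dots$ that it contains. ∎

*Proof of Theorem 1.* Put $a=\max\phi+\rho\,h_{\rm top}(f)$, so that $a<P(\phi)$ by hypothesis. An ergodic measure $\nu$ with $F_\phi(\nu)>a$ has $h_\nu(f)>\rho\,h_{\rm top}(f)$, and is therefore $c$-expanding by Lemma 3.

By (F2), almost every ergodic component of an equilibrium state has $F_\phi=P(\phi)>a$. So every equilibrium state is $c$-expanding.

For existence, use (F2) to choose ergodic measures $\mu_k$ with $a<F_\phi(\mu_k)\to P(\phi)$. They are $c$-expanding. After passing to a subsequence, they converge weakly to an invariant measure $\mu$. Cover $M$ by finitely many balls of radius less than $r/2$ with $\mu$-null boundaries, and let $\mathcal P$ be the partition they generate. By Lemma 4 and (F3),
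$$
F_\phi(\mu_k)\le\frac1nH_{\mu_k}(\mathcal P^n)+\int\phi\,d\mu_k\qquad\text{for all }k,n.
$$
Since $\mu$ is invariant, the atoms of $\mathcal P^n$ have $\mu$-null boundaries. Letting $k\to\infty$ therefore gives
$$
P(\phi)\le\frac1nH_\mu(\mathcal P^n)+\int\phi\,d\mu .
$$
Taking the infimum over $n$ gives $P(\phi)\le F_\phi(\mu)$. So $\mu$ is an equilibrium state. ∎

*Remark.* Under (H2), Theorem 1 also holds for disconnected $M$. The degree was used only to get $h_{\rm top}(f)\ge\log\sigma_1$ in (4). By the change of variables formula, (H2) gives a point with at least $\sigma_1^n$ preimages under $f^n$, which suffices.

## 3. Proof of Theorem 2

By (4), the zero potential has $\rho$-low variation. So measures of maximal entropy exist and are $c$-expanding. Let $\mu$ be any one of them.

**Step 1: $\mu$ gives equal weight to all preimages.** This is the usual argument with Rokhlin's formula, as in [OV1]. Disintegrate $\mu$ over $f$ as $\mu=\int\nu_y\,d\mu(y)$, where $\nu_y$ is a probability on the $N$-point set $f^{-1}y$. A partition $\mathcal P$ as in Lemma 4 is a generator, and it separates the points of each fibre. By (4) and (F3),
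$$
\log N\le h_{\rm top}(f)=H_\mu(\mathcal P\mid f^{-1}\mathcal B)=\int H(\nu_y)\,d\mu(y)\le\log N,
$$
where $H(\nu_y)$ is the Shannon entropy. Hence $h_{\rm top}(f)=\log N$, and $\nu_y$ is uniform for almost every $y$. Consequently, for continuous $g$,
$$
\int g\,d\mu=\int Lg\,d\mu,\qquad\text{where } Lg(y)=\frac1N\sum_{x\in f^{-1}y}g(x). \tag{5}
$$

**Step 2: inverse branches contract on average.** We pair preimages by a standard coupling; compare Kloeckner [K]. Since $t\ge1$ and $\sigma_1^\rho\le N$, Jensen's inequality and (3) give
$$
Le^{\psi}\le\big(Le^{t\psi}\big)^{1/t}\le e^{-c}.
$$
Integrating along a $C^1$ path, we see that the average length of its $N$ lifts is at most $e^{-c}$ times its length.

Given $y,y'\in M$, lift a shortest geodesic from $y$ to $y'$ repeatedly. Pairing the endpoints of each lift gives bijections $\tau_n:f^{-n}y\to f^{-n}y'$ such that
$$
f\circ\tau_{n+1}=\tau_n\circ f,\qquad
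N^{-n}\sum_{x\in f^{-n}y}d(x,\tau_nx)\le e^{-cn}\operatorname{diam}M. \tag{6}
$$

**Step 3: uniqueness.** Let $g$ be Lipschitz. By (6), the oscillation of $L^ng$ is at most $\operatorname{Lip}(g)\,e^{-cn}\operatorname{diam}M$. By (5), $\int L^ng\,d\mu=\int g\,d\mu$. Therefore
$$
\int g\,d\mu=\lim_{n\to\infty}L^ng(y)\qquad\text{for every } y\in M.
$$
The right side does not depend on $\mu$, so $\mu$ is unique.

**Step 4: the Bernoulli property.** For this last assertion, [O] invokes Ornstein's isomorphism theory. We invoke its one-sided counterpart, the "tree very weak Bernoulli" criterion of Hoffman and Rudolph [HR]. We need only the following case, in which their generating, tree adapted function is the identity.

> Let $T$ be an $N$-to-one Borel map of a compact metric space, preserving a measure $\mu$ of entropy $\log N$. Suppose that the preimages of almost every point each have conditional probability $1/N$. Suppose also that for all $y,y'$ there are bijections $\tau_n:T^{-n}y\to T^{-n}y'$ with $T\circ\tau_{n+1}=\tau_n\circ T$ and
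> $$\frac1m\sum_{n=1}^mN^{-n}\sum_{x\in T^{-n}y}d(x,\tau_nx)\longrightarrow0\qquad(m\to\infty),$$
> uniformly in $y,y'$. Then $(T,\mu)$ is isomorphic to the one-sided Bernoulli shift with weights $(1/N,\dots,1/N)$.

Step 1 gives the hypotheses on entropy and conditional probabilities. By (6), the displayed average is at most $\operatorname{diam}M/\big(m(e^c-1)\big)$. This completes the proof. ∎
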